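# Fully commutative Real orientations of Lubin–Tate theories and of tmf₁(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn and Zhu proved that 𝔼₂- and 𝔼₄-complex orientations of strongly even rings lift to 𝔼_ρ- and 𝔼_{2ρ}-Real orientations. We prove the fully commutative lifting theorem for every Lubin–Tate theory, at every height and over every perfect field, and we classify the resulting orientations. We also lift the Hirzebruch genera to fully commutative Real orientations of tmf₁(N). Finally, we show that for general strongly even rings the lifting theorem fails from 𝔼_{3ρ} on.

## 1. Introduction

Let $\rho=1+\sigma$ be the regular representation of $C_2$. Write $E^e$ for the spectrum underlying a $C_2$-spectrum $E$. An $\mathbb E_\infty^{G}$-ring is a commutative $G$-ring spectrum with all norms.

### Previous results

Let $E$ be a strongly even $\mathbb E_\infty^{C_2}$-ring. The main theorem of Quinn–Zhu [QZ1, Theorem F] says that every $\mathbb E_2$-map $MU\to E^e$ lifts uniquely to an $\mathbb E_\rho$-map $MU_{\mathbb R}\to E$. In [QZ2, Theorem C] they extend this to $\mathbb E_4$ and $\mathbb E_{2\rho}$. For periodic bordism $MUP_{\mathbb R}$ and periodic $E$ they reach $\mathbb E_6$ and $\mathbb E_{3\rho}$.

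For the two main examples, the best results I know are $\mathbb E_{3\rho}$-refinements of Real orientations of Lubin–Tate theories and $\mathbb E_{2\rho}$-refinements of the Hirzebruch genera $MU_{\mathbb R}\to \mathrm{tmf}_1(N)$ [QZ2, Theorem D]. Real orientations of these spectra were first constructed by Hahn–Shi [HS] and Meier [Me]. The existence of $\mathbb E_\infty^{C_2}$-refinements is stated as an expectation in [QZ1, §6.2].

Non-equivariantly, the following is known.

- Ando [An] and Y. Zhu [Zh] classified the $H_\infty$-orientations of Lubin–Tate theories.
- These refine to $\mathbb E_\infty$-maps at height 1 (Walker, Möllers, Hopkins–Lawson [HL]) and at height 2 (Balderrama [Ba], Senger [Se]).
- At all heights, $\mathbb E_\infty$-orientations exist when the residue field is algebraically closed (Burklund–Schlank–Yuan [BSY, Corollary 8.13]).
- The Hirzebruch genera refine to $\mathbb E_\infty$-maps [Se, Theorem 1.7].

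### New results

Let $\Gamma$ be a formal group of finite height $n\ge1$ over a perfect field $k$ of characteristic $p$. Let $\mathrm{Coord}(\Gamma)$ be its set of coordinates. The group $C_2$ acts on the Lubin–Tate theory $E(k,\Gamma)$ through the formal inverse $[-1]$. We regard $E(k,\Gamma)$ as a Borel (cofree) $\mathbb E_\infty^{C_2}$-ring. Throughout, $MUP$ has its Thom spectrum multiplication.

**Theorem A.** *Let $E=E(k,\Gamma)$. Forgetting the action, and then reducing the associated coordinate modulo the maximal ideal, gives bijections*
$$\pi_0\mathrm{Map}_{\mathbb E_\infty^{C_2}}(MU_{\mathbb R},E)\xrightarrow{\cong}\pi_0\mathrm{Map}_{\mathbb E_\infty}(MU,E^e)\xrightarrow{\cong}\mathrm{Coord}(\Gamma)/k^\times,$$
$$\pi_0\mathrm{Map}_{\mathbb E_\infty^{C_2}}(MUP_{\mathbb R},E)\xrightarrow{\cong}\pi_0\mathrm{Map}_{\mathbb E_\infty}(MUP,E^e)\xrightarrow{\cong}\mathrm{Coord}(\Gamma).$$
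*In particular, all these sets are non-empty.*

To my knowledge, for $n\ge3$ even the non-equivariant bijections are new, as is the existence of an $\mathbb E_\infty$-orientation when $k$ is finite.

**Corollary 1.1.** *Let $E=E(k,\Gamma)$.*

1. *A Real orientation of $E$ refines to an $\mathbb E_\infty^{C_2}$-map if and only if its underlying complex orientation is $H_\infty$. The refinement is then unique up to homotopy.*
2. *Let $G\subset\mathrm{Aut}(k,\Gamma)$ be a finite subgroup containing $[-1]$. Homotopy classes of $\mathbb E_\infty^G$-maps $N_{C_2}^GMU_{\mathbb R}\to E$ correspond bijectively to $\mathrm{Coord}(\Gamma)/k^\times$. Those from $N_{C_2}^GMUP_{\mathbb R}$ correspond bijectively to $\mathrm{Coord}(\Gamma)$.*

The condition in (1) is a real restriction, since $p$-typical orientations of $E$ are never $H_\infty$ [Su].

**Theorem B.** *Let $E$ be a strongly even $\mathbb E_\infty^{C_2}$-ring and put $R=E^e$. Suppose that for every prime $p$:*

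1. *$p$ acts injectively on $\pi_*R$, and $v_1$ acts injectively on $\pi_*R/p$;*
2. *$R_{(p)}\to L_2R$ is an isomorphism on $\pi_i$ for $i\geq3$.*

*Then every $\mathbb E_\infty$-map $MU\to R$ lifts to an $\mathbb E_\infty^{C_2}$-map $MU_{\mathbb R}\to E$. In particular, for $N\ge2$ the Hirzebruch level-$N$ genus refines to an $\mathbb E_\infty^{C_2}$-map $MU_{\mathbb R}\to\mathrm{tmf}_1(N)$.*

Uniqueness is not claimed in Theorem B. The next result shows that some hypothesis beyond strong evenness is necessary, and that the range in [QZ2, Theorem C(i)] is optimal. We put $\mathbb E_{\infty\rho}=\mathbb E_\infty^{C_2}$.

**Theorem C.** *There are a strongly even $\mathbb E_\infty^{C_2}$-ring $E$ and an $\mathbb E_\infty$-map $MU\to E^e$ whose underlying $\mathbb E_{2m}$-map has no $\mathbb E_{m\rho}$-lift for any $3\le m\le\infty$.*

### Method

We resolve $ku$ by sums of even suspensions of $MU$. This defines non-equivariant obstruction groups $A^s_j$, and a vanishing line for them implies the lifting theorem (§4). For Lubin–Tate theories the vanishing line follows by combining Wilson's splitting theorem (§5) with the cofreeness theorem of Burklund–Schlank–Yuan and Rezk (§6).

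The use of Wilson spaces to build orientations comes from [HRW], [AKQ] and [QZ1]. The filtration in §4 is modelled on the even filtration of [HRW] and its Real version [AKQ]. Section 7 uses the analysis of units from [AHR].

## 2. Background

A spectrum is *$r$-connective* if its homotopy vanishes below degree $r$, and *$r$-truncated* if it vanishes above degree $r$. For $C_2$-spectra these terms refer to the homotopy Mackey functors $\underline\pi_i$. A spectrum is *even* if its odd homotopy groups vanish.

A $C_2$-spectrum $Y$ is *strongly even* [HM] if, for all $t\in\mathbb Z$, we have $\underline\pi_{t\rho-1}Y=0$ and the restriction $\pi^{C_2}_{t\rho}Y\to\pi^e_{2t}Y$ is bijective. We write $\underline A$ for the constant Mackey functor on $A$.

**(F1) Examples.** The spectra $MU_{\mathbb R}$ and $ku_{\mathbb R}$ are connective and strongly even (see [HM]). The Schubert cells build $MU_{\mathbb R}$ from $S^0$ by attaching cells along spheres $S^{j\rho-1}$, finitely many for each $j\geq1$. Lubin–Tate theories are strongly even. For $p=2$ this is [HS, Theorem 1.9]. For odd $p$ it holds because 2 is invertible and $[-1]$ acts on $\pi_{2t}$ by $(-1)^t$.

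**(F2) Slices.** Write $\mathrm{sl}_{\le r}$ for the slice sections of [HHR, §4]. Then $Y\simeq\lim_r\mathrm{sl}_{\le r}Y$ and $\mathrm{sl}_{\le-1}Y=\tau_{\le-1}Y$. If $Y$ is strongly even, its odd slices vanish and its $2t$-slice is $\Sigma^{t\rho}H\underline{\pi^e_{2t}Y}$ [HM, Proposition 2.13].

**(F3) Units.** If $E$ is a strongly even $\mathbb E_\infty^{C_2}$-ring, the connective $C_2$-spectrum $gl_1E$ is strongly even [QZ1, §5.1].

**(F4) Orientations.** Put $M_1=MU_{\mathbb R}$ and $M_0=MUP_{\mathbb R}$. Let $d=1$, or let $d=0$ and let $E$ be a Lubin–Tate theory. The $C_2$-space of $\mathbb E_\infty^{C_2}$-maps $M_d\to E$ is the $C_2$-space of nullhomotopies of the map
$$J:\Sigma^{d\rho}ku_{\mathbb R}\longrightarrow\Sigma\, gl_1E$$
induced by the Real $J$-homomorphism. Its underlying space is $\mathrm{Map}_{\mathbb E_\infty}(M_d^e,E^e)$.

A priori $J$ lands in $\mathrm{pic}(E)$, but it is zero on $\underline\pi_0$. For $d=0$ this holds because a unit of $\pi_2^eE$ lifts to $\pi_\rho^{C_2}E$, so that $\Sigma^\rho E\simeq E$. Hence $J$ lifts uniquely to $\tau_{\geq1}\mathrm{pic}(E)=\Sigma\, gl_1E$, with the same space of nullhomotopies.

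For Borel $E$, fact (F4) follows by taking homotopy fixed points in the classical statement [AB, §3]. Here $gl_1E$ is the connective cover of the Borel spectrum on $gl_1E^e$. This case suffices for Theorems A and C. For general $E$, which occurs only in Theorem B, we use [QZ1, §§3.4, 4.2, A.2], where the Real $J$-homomorphism is obtained from work of Brink–Lenz.

## 3. Resolutions

Let $\mathcal E$ be the class of connective even spectra with finitely generated homotopy groups. A spectrum is *free* if it is a sum of spectra $\Sigma^{2j}MU$ with $j\geq0$, each $j$ occurring finitely often.

Suppose $Q$ is connective with only even cells and $Y$ is even. Obstruction theory shows that $\mathrm{map}(Q,Y)$ is even and that maps to $Y$ extend from skeleta of $Q$. This has two consequences.

- Every $X\in\mathcal E$ receives a map from a free spectrum that is onto on homotopy. Its fibre again lies in $\mathcal E$.
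- For free $P$, the functor $[P,-]$ takes fibre sequences with all terms in $\mathcal E$ to short exact sequences.

A *resolution* of $X=X_0\in\mathcal E$ is a sequence of fibre sequences
$$X_{s+1}\to P_s\to X_s\qquad(s\geq 0)$$
with $P_s$ free and $X_s\in\mathcal E$. It gives a chain complex $P_\bullet$ in the homotopy category.

The complex $[-,P_\bullet]$ is a projective resolution of $[-,X]$ among additive presheaves on the homotopy category of free spectra. So $P_\bullet$ is unique up to chain homotopy equivalence. For an additive functor $T$ from free spectra to an abelian category, the objects
$$L_sT(X)=H_s(TP_\bullet)$$
are therefore well defined. By the horseshoe lemma, fibre sequences in $\mathcal E$ give long exact sequences. All of this also holds $p$-locally, and localization preserves resolutions.

**Definition 3.1.** For an $\mathbb E_\infty$-ring $R$ and $j\geq0$, put
$$A^s_j(R)=H^s\big([P_\bullet,gl_1R]\big),$$
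where $P_\bullet$ is a resolution of $\Sigma^{2j}ku$.

Call a resolution of $\Sigma^{2j}ku$ *standard* if $P_0=\Sigma^{2j}MU\to\Sigma^{2j}ku$ is the Todd orientation and $P_s$ is $(2j+2)$-connective for $s\geq1$. Standard resolutions exist because $MU\to ku$ is onto on homotopy and bijective on $\pi_0$.

## 4. A criterion for Real lifts

Call a $C_2$-spectrum *Real free* if it is a sum of spectra $\Sigma^{j\rho}MU_{\mathbb R}$ with $j\geq0$, each $j$ occurring finitely often.

**Lemma 4.1.**

1. *If $P$ is Real free and $Y$ is strongly even, the mapping $C_2$-spectrum $\underline{\mathrm{map}}(P,Y)$ is strongly even.*
2. *If a map $P\to X$ of strongly even spectra is onto on $\pi_*^e$, its fibre is strongly even.*

*Proof.* (1) This is a case of [QZ1, Theorem D]; here is a direct proof. Let $Y'\to Y''\to Y'''$ be a fibre sequence with strongly even outer terms. The map $\pi^{C_2}_{t\rho}Y'\to\pi^{C_2}_{t\rho}Y''$ is injective, because it is injective after restriction. Hence $Y''$ is strongly even, and $Y''\to Y'''$ is onto on $\underline\pi_{t\rho}$ and $\underline\pi_{t\rho+1}$.

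By the Milnor sequence, a tower that starts at $0$ and has strongly even fibres has a strongly even limit. The cells of $P$ present $\underline{\mathrm{map}}(P,Y)$ as such a limit, with fibres $\Sigma^{-j\rho}Y$.

(2) The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives an exact sequence
$$\pi^{C_2}_{(t+1)\rho}X\to\pi^{C_2}_{t\rho+1}X\to\pi^e_{2t+1}X=0.$$
So $P\to X$ is onto on $\underline\pi_{t\rho+1}$ as well as on $\underline\pi_{t\rho}$. The long exact sequence proves the claim. ∎

**Proposition 4.2.** *Let $E$ be a strongly even $\mathbb E_\infty^{C_2}$-ring and let $d\in\{0,1\}$. Put $F=\underline{\mathrm{map}}(\Sigma^{d\rho}ku_{\mathbb R},gl_1E)$ and $A^s_j=A^s_j(E^e)$.*

*(a) Suppose $A^s_{d+t}=0$ whenever $s>t\geq1$. Then $\underline\pi_{-1}F\cong\underline{A^1_d}$, the natural map $\pi_0^eF\to A^0_d$ is bijective, and $\pi_0^{C_2}F\to\pi_0^eF$ is onto.*

*(b) Suppose $A^s_{d+t}=0$ whenever $s\geq t\geq1$. Then $\pi_0^{C_2}F\to\pi_0^eF$ is also injective.*

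*Proof.* **A Real resolution.** Put $X_0=\Sigma^{d\rho}ku_{\mathbb R}$. Suppose $X_s$ is connective and strongly even, with $X_s^e\in\mathcal E$. Choose a Real free $P_s$ and a map $P_s^e\to X_s^e$ that is onto on homotopy. By Lemma 4.1(1) it lifts to a $C_2$-map. The fibre $X_{s+1}$ is strongly even by Lemma 4.1(2). It is $(-1)$-connective with $\underline\pi_{-1}=0$, so it is connective. The complex $P_\bullet^e$ is then a resolution of $\Sigma^{2d}ku$.

The fibres of the maps $X_0\to\Sigma^{s+1}X_{s+1}$ form a filtration with quotients $\Sigma^sP_s$. Its colimit is $X_0$, by connectivity. The Dold–Kan correspondence [Lu1, §1.2.4] turns it into a simplicial $C_2$-spectrum with realization $X_0$ and normalized complex $P_\bullet$. Its terms are finite sums of the $P_s$.

Mapping into $gl_1E$ gives $F\simeq\mathrm{Tot}\,F^\bullet$. Each $F^s$ is strongly even by (F3) and Lemma 4.1(1), and
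$$H^s(\pi^e_{2t}F^\bullet)=A^s_{d+t}\qquad(t\geq0).$$

**The slice tower.** Put $F_t=\mathrm{Tot}(\mathrm{sl}_{\le2t+1}F^\bullet)$ for $t\geq-1$. By (F2), $F\simeq\lim F_t$. For $t\geq0$ the fibre of $F_t\to F_{t-1}$ is $\Sigma^{t\rho}Z_t$, where
$$Z_t=\mathrm{Tot}\,H\underline{\pi^e_{2t}F^\bullet},\qquad \underline\pi_{-s}Z_t=\underline{A^s_{d+t}}.$$
The last formula uses the exactness of $A\mapsto\underline A$.

Since $\underline\pi_{-1}F^s=0$, the spectrum $F_{-1}$ is $(-2)$-truncated. Therefore
$$\underline\pi_0F_0=\underline{A^0_d},\qquad\underline\pi_{-1}F_0=\underline{A^1_d}.$$

Let $U$ be the fibre of $F\to F_0$. It is the limit of a tower with fibres $\Sigma^{t\rho}Z_t=\Sigma^{t\sigma}\Sigma^tZ_t$ for $t\geq1$. If all these fibres are $r$-connective, so is $U$. Indeed, the maps in the tower are then onto on $\underline\pi_r$, so no $\lim^1$ term appears in degree $r-1$.

In case (a), $\Sigma^tZ_t$ is connective for $t\geq1$. Smashing with $S^{t\sigma}$ preserves connectivity and raises underlying connectivity by $t$. So $U$ is connective and $U^e$ is 1-connective. In case (b), $U$ itself is 1-connective. The long exact sequence of $U\to F\to F_0$ gives all the assertions. ∎

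**Corollary 4.3.** *Let $d$ and $E$ be as in (F4), with $E$ strongly even. The map*
$$\pi_0\mathrm{Map}_{\mathbb E_\infty^{C_2}}(M_d,E)\to\pi_0\mathrm{Map}_{\mathbb E_\infty}(M_d^e,E^e)$$
*is onto under hypothesis (a) and bijective under hypothesis (b). If (a) holds and $A^1_d=0$, both sets are non-empty.*

*Proof.* By (F4), the source is non-empty exactly when $[J]\in\pi_{-1}^{C_2}F$ vanishes, and it is then a torsor under $\pi_0^{C_2}F$. The target is described compatibly by $\pi^e_{-1}F$ and $\pi_0^eF$. Restriction is bijective on $\pi_{-1}F$, so the two sets are empty or non-empty together. Now apply the statements about $\pi_0F$. ∎

## 5. A vanishing line from Wilson spaces

Fix a perfect field $k$ of characteristic $p$. In this section we work $p$-locally.

Let $\mathcal H$ be the category of connected, evenly graded, bicommutative Hopf algebras of finite type over $k$. We use the following standard facts [MM].

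- The category $\mathcal H$ is abelian. Its monomorphisms are the injective maps, and the cokernel of $B\to C$ is $C\otimes_Bk$.
- An object of $\mathcal H$ is free as a module over any Hopf subalgebra.
- An object of $\mathcal H$ without nonzero nilpotents is a polynomial algebra (Borel's theorem).

When $\Omega^\infty X$ has even homology, put $T(X)=H_*(\Omega_0^\infty X;k)$, the homology of the identity component. Put $\nu(m)=1+p+\dots+p^m$.

**Wilson's theorems.**

**(W1)** *For free $P$, the space $\Omega^\infty P$ has torsion-free homology concentrated in even degrees, and $T(P)$ is a polynomial algebra* [W1, Theorem 3.3 and Corollary 3.4].

**(W2)** *For $j\le\nu(m)$, the space $\Omega^\infty\Sigma^{2j}BP\langle m\rangle$ is a retract of $\Omega^\infty\Sigma^{2j}BP$* [W2, Theorem 5.4]. *In particular its homology is free and even.*

By (W1), $T$ is an additive functor from free spectra to $\mathcal H$.

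**Lemma 5.1.** *Let $X\in\mathcal E$, and suppose $H_*(\Omega^\infty X;\mathbb Z_{(p)})$ is free and even. Then $L_0T(X)=T(X)$ and $L_sT(X)=0$ for $s>0$.*

*Proof.* Choose a resolution. The spectrum $\Sigma^\infty\Omega^\infty X$ has even cells and $X_1$ is even, so $\Omega^\infty X\to\Omega^\infty\Sigma X_1$ is null. Hence the principal fibration $\Omega^\infty P_0\to\Omega^\infty X$ is trivial. It follows that
$$k\to T(X_1)\to T(P_0)\to T(X)\to k$$
is exact, and that $X_1$ again satisfies the hypothesis. Repeat the argument and splice the sequences. ∎

**Proposition 5.2.** *For $j,m\geq0$, we have $L_sT(\Sigma^{2j}BP\langle m\rangle)=0$ when $s>\max(0,j-\nu(m))$. Consequently*
$$L_sT(\Sigma^{2j}ku)=0\qquad\text{for }s>\max(0,j-3).$$

*Proof.* Call $j-\nu(m)$ the *excess*. We show by induction on $c\geq0$ that $L_sT$ vanishes for $s>c$ whenever the excess is at most $c$. The case $c=0$ is (W2) together with Lemma 5.1.

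Suppose the excess is $c\geq1$. Consider the fibre sequence
$$\Sigma^{2(j+p^{m+1}-1)}BP\langle m+1\rangle\xrightarrow{v_{m+1}}\Sigma^{2j}BP\langle m+1\rangle\to\Sigma^{2j}BP\langle m\rangle .$$
The first term has excess $c-1$. The second has excess $c-p^{m+1}\le c-1$. The long exact sequence completes the induction.

Finally, $\Sigma^{2j}ku_{(p)}\simeq\bigoplus_{i=0}^{p-2}\Sigma^{2(j+i)}BP\langle1\rangle$. Each summand has excess at most $j+(p-2)-(p+1)=j-3$. ∎

## 6. Lubin–Tate theories

In this section $E=E(k,\Gamma)$, and we omit the superscript $e$. Let $\mathfrak m\subset E_0$ be the maximal ideal and let $L=L_{K(n)}$.

Let $\mathbb T$ be Rezk's monad of power operations on $E_0$-modules. We use two results.

**(R)** *The ring $\pi_0$ of a $K(n)$-local $\mathbb E_\infty$-$E$-algebra is naturally a $\mathbb T$-algebra. The free such algebra on a set of degree-zero classes is even. Its $\pi_0$ is the $\mathfrak m$-adic completion of the free $\mathbb T$-algebra on that set, which is a free $E_0$-module* [Re1, §§3–4].

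**(Cofreeness)** *For every $\mathbb T$-algebra $B$, reduction modulo $\mathfrak m$ is a bijection*
$$\mathrm{Hom}_{\mathbb T}(B,E_0)\to\mathrm{Alg}_k(B/\mathfrak mB,k)$$
([BSY, Theorem 3.4]; see also [Re2]).

When $\Omega^\infty X$ has free even homology, define the augmented commutative $k$-algebra
$$K(X)=E_0(\Omega^\infty X)\otimes_{E_0}k.$$
A map $X\to gl_1E$ is adjoint to an $\mathbb E_\infty$-$E$-algebra map $E\otimes\Sigma_+^\infty\Omega^\infty X\to E$. Taking $\pi_0$ and reducing modulo $\mathfrak m$ gives a natural map
$$\chi_X:[X,gl_1E]\to\mathrm{Alg}_k(K(X),k).$$
It sends $0$ to the augmentation.

**Lemma 6.1.** *For free $P$, the map $\chi_P$ is bijective.*

*Proof.* Put $\mathcal R(X)=L(E\otimes\Sigma^\infty_+\Omega^\infty X)$. As a functor from connective spectra to $K(n)$-local $\mathbb E_\infty$-$E$-algebras, $\mathcal R$ is left adjoint to $gl_1$. So it preserves colimits. By the same adjunction, $\mathcal R(S^i)$ is free on a class of degree $i$ when $i>0$. Likewise $\mathcal R(S^0)$ is the free algebra on a class of degree $0$, with that class inverted.

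Build $P$ from its 0-cells by attaching its other cells, which are even, one at a time. We claim that at each stage $P'$, the algebra $\mathcal R(P')$ is free on one even class for each cell, with the classes of the 0-cells inverted.

Assume this for $P'$. Then $\mathcal R(P')$ is even, by (R) and the periodicity of $E$. So every algebra map $\mathcal R(S^{2i-1})\to\mathcal R(P')$ sends the generator to zero. Attaching a $2i$-cell therefore adjoins a free generator of degree $2i$. This proves the claim.

Passing to the colimit and using periodicity, $\mathcal R(P)$ is free on a set $I$ of degree-zero classes, with a finite subset $I_0$ inverted. Let $B$ be the free $\mathbb T$-algebra on $I$. Then $[P,gl_1E]$ is the set of $\mathbb T$-maps $B\to E_0$ sending $I_0$ to units. Also
$$K(P)=\pi_0\mathcal R(P)/\mathfrak m=(B/\mathfrak mB)[I_0^{-1}].$$
An element of $E_0$ is a unit exactly when its reduction is a unit. So the lemma follows from cofreeness. ∎

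**Proposition 6.2.** *For all $j\geq0$,*
$$A^s_j(E)=0\qquad\text{for }s\geq\max(1,j-1).$$
*For $j=0,1$, the maps $\chi$ induce a bijection $A^0_j(E)\cong\mathrm{Alg}_k(K(\Sigma^{2j}ku),k)$.*

*Proof.* Take a standard resolution $P_\bullet$ of $\Sigma^{2j}ku$. Put
$$R_s=E_0(\Omega_0^\infty P_s)\otimes_{E_0}k,\qquad C_s=T(P_s).$$
Then $K(P_s)=R_s$, except when $j=s=0$. In that case $K(P_0)=R_0[w^{\pm1}]$, where $w$ is the class of a point in the component $1\in\pi_0MU$.

The Atiyah–Hirzebruch spectral sequence collapses by (W1). After choosing a unit in $\pi_2E$, it gives $R_s$ a natural multiplicative filtration with $\mathrm{gr}\,R_s=C_s$. This filtration is increasing, exhaustive and starts in degree zero. A map between objects with such filtrations is bijective if it is bijective on associated gradeds.

Put
$$\bar R_s=R_s\otimes_{R_{s+1}}k,\qquad\bar C_s=C_s\otimes_{C_{s+1}}k,$$
and give $\bar R_s$ the quotient filtration. Every positive-degree element of $C_{s+1}$ is represented in the augmentation ideal of $R_{s+1}$. So there is a surjection $\bar C_s\to\mathrm{gr}\,\bar R_s$.

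Now let $s\geq\max(1,j-1)$. By Lemma 6.1, the cocycles in $[P_s,gl_1E]$ are the $k$-algebra maps $\bar R_s\to k$. Such a cocycle is a coboundary if it extends along $\bar R_s\to R_{s-1}$. (In the exceptional case, extend further by $w\mapsto1$.) It therefore suffices to show that $R_{s-1}$ is a polynomial algebra over $\bar R_s$.

**Step 1: $\mathrm{gr}\,\bar R_s=\bar C_s$, and this is a Hopf subalgebra of $C_{s-1}$.** The kernel in $\mathcal H$ of $\bar C_s\to C_{s-1}$ is $L_sT(\Sigma^{2j}ku)$, which vanishes by Proposition 5.2. So the composite $\bar C_s\to\mathrm{gr}\,\bar R_s\to C_{s-1}$ is injective. Its first map is surjective, hence bijective.

**Step 2: the quotient $\bar C_{s-1}=C_{s-1}\otimes_{\bar C_s}k$ is polynomial.** If $s\geq2$, then $s-1>\max(0,j-3)$. By Proposition 5.2, $\bar C_{s-1}$ embeds in the polynomial algebra $C_{s-2}$, and Borel's theorem applies. If $s=1$, then $j\le2$. By Lemma 5.1, $\bar C_0$ is $H_*(BU;k)$ or $H_*(BSU;k)$, and both are polynomial.

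**Step 3: lifting generators.** Choose homogeneous polynomial generators $y_\alpha$ of $\bar C_{s-1}$ and lift them to $C_{s-1}$. Since $C_{s-1}$ is free over $\bar C_s$, the map $\bar C_s[y_\alpha]\to C_{s-1}$ is an isomorphism. Choose representatives of the $y_\alpha$ in $R_{s-1}$. The resulting filtered map $\bar R_s[y_\alpha]\to R_{s-1}$ is an isomorphism on associated gradeds, so it is an isomorphism. This proves the vanishing statement.

Finally let $j\le1$. By Lemma 5.1, the composite $\bar C_0\to\mathrm{gr}\,\bar R_0\to H_*(BU;k)$ is bijective. Its first map is surjective, so both maps are bijective. Hence $\bar R_0\cong E_0(BU)\otimes_{E_0}k$. Adjoining $w^{\pm1}$ when $j=0$, we obtain
$$K(P_0)\otimes_{K(P_1)}k\cong K(\Sigma^{2j}ku).$$
Lemma 6.1 now identifies the 0-cocycles as claimed. ∎

**Proof of Theorem A.** Let $d\in\{0,1\}$. Proposition 6.2 gives $A^s_{d+t}=0$ for $s\geq t\geq1$, and also $A^1_d=0$. By Corollary 4.3, the first map in each line of the theorem is a bijection of non-empty sets.

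The middle set is a torsor under $[\Sigma^{2d}ku,gl_1E]$. By Propositions 4.2(a) and 6.2, $\chi$ identifies this group with $\mathrm{Alg}_k(K(\Sigma^{2d}ku),k)$.

Fix a coordinate $z$, with dual basis $\beta_i\in E_0\mathbb{CP}^\infty$. Then
$$K(ku)=k[\beta_0^{\pm1},\beta_1,\beta_2,\dots],\qquad K(\Sigma^2ku)=k[\beta_1,\beta_2,\dots].$$
So restriction to $\mathbb{CP}^\infty$, followed by reduction modulo $\mathfrak m$, gives isomorphisms
$$[ku,gl_1E]\cong k[[z]]^\times,\qquad[\Sigma^2ku,gl_1E]\cong1+zk[[z]].$$

An element $g$ acts on orientations by multiplying Thom classes by the unit $\Omega^\infty g$. It therefore multiplies the reduced coordinate by the corresponding power series. The sets $\mathrm{Coord}(\Gamma)$ and $\mathrm{Coord}(\Gamma)/k^\times$ are torsors under $k[[z]]^\times$ and $1+zk[[z]]$ respectively. So the second map in each line is a map of torsors, and hence a bijection. ∎

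**Proof of Corollary 1.1.** (1) Necessity is clear. An $H_\infty$-map $MU\to E$ induces a $\mathbb T$-map $\pi_0L(E\otimes MU)\to E_0$. By cofreeness it is determined by its reduction modulo $\mathfrak m$; this is the uniqueness part of the Ando–Zhu theorem. Theorem A supplies exactly one $\mathbb E_\infty^{C_2}$-map with the same reduction, and that map must refine the given complex orientation. Real orientations of a strongly even ring are determined by their underlying complex orientations [QZ1, §6.2].

(2) Apply the adjunction $N_{C_2}^G\dashv\mathrm{Res}^G_{C_2}$ for commutative rings to the Borel $\mathbb E_\infty^G$-ring $E$. ∎

## 7. Proof of Theorem B

Fix a prime $p$ and put $I_1=(p)$ and $I_2=(p,v_1)$.

**Lemma 7.1.** *Let $P_\bullet$ be a standard resolution of $\Sigma^{2j}ku$ and let $h\in\{1,2\}$. Let $Y$ be an $MU$-module such that $Y_*$ is $I_h$-adically complete and $v_h$ acts invertibly. Then $H^s[P_\bullet,Y]=0$ for $s>0$. If $h=1$, every element of $\pi_{2j}Y$ is the restriction of a 0-cocycle to the bottom cell of $P_0$.*

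*Proof.* We suppress the shift by $2j$. Each $MU_*X_s$ is even, because $MU$ has even cells and $X_s$ is even. So $MU_*P_\bullet$ is a free resolution of $MU_*ku$, and
$$[P_\bullet,Y]=\mathrm{Hom}_{MU_*}(MU_*P_\bullet,Y_*).$$

Put $D=v_h^{-1}MU_*/I_h$ and $D'=D\otimes_{MU_*}MU_*ku$. In $MU_*ku=\mathbb Z[\beta,b_1,b_2,\dots]$, the element $v_1$ is a unit multiple of $\beta^{p-1}$ modulo $p$. Thus $(p,v_1)$ is a regular sequence on this ring. It follows that $D\otimes_{MU_*}MU_*P_\bullet$ is a free $D$-resolution of $D'$.

If $h=2$, then $D'=0$. Indeed, $v_2$ is invariant modulo $I_2$, and its image in $ku_*$ is divisible by $\beta^{p-1}$.

If $h=1$, then $D'=MU_*KU/p$ classifies isomorphisms between the height one formal group law over $D$ and the multiplicative law. By Lazard's theorem [Lu2, Lecture 14], $D'$ is the union of a chain $D=D_0\subset D_1\subset\cdots$ of faithfully flat finite étale extensions. Each $D_{i+1}/D_i$ is projective over $D_i$, hence over $D$. So $D'$ and $D'/D$ are projective over $D$.

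In both cases, $\mathrm{Hom}_{MU_*}(MU_*P_\bullet,V)$ has no cohomology in positive degrees for any $D$-module $V$. Apply this to $V=I_h^rY_*/I_h^{r+1}Y_*$. A cocycle of positive degree with values in $I_h^rY_*$ can then be corrected, by the coboundary of a cochain with values in $I_h^rY_*$, to take values in $I_h^{r+1}Y_*$. By completeness these corrections converge. This proves the first assertion.

For $h=1$, apply the same argument to the quotient of $MU_*P_\bullet$ by the summand $MU_*\subset MU_*P_0$ of the bottom cell. After tensoring with $D$, this quotient resolves the projective module $D'/D$. So the subcomplex of cochains vanishing on the bottom cell has $H^1=0$. The second assertion follows from the long exact sequence. ∎

**Proof of Theorem B.** We may assume that an $\mathbb E_\infty$-map $MU\to R$ exists, so that $R$ is an $MU$-algebra. By Corollary 4.3 it suffices to prove
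$$A^s_j(R)=0\qquad\text{for }s\geq2,\ j\geq2.$$
Let $P_\bullet$ be a standard resolution of $\Sigma^{2j}ku$. Put $\mathfrak h=\tau_{\geq2}gl_1R$, so that $A^s_j(R)=H^s[P_\bullet,\mathfrak h]$.

**Reduction to one prime.** The homotopy of $\mathfrak h$ is even and torsion-free. So all four corners of its arithmetic square are even, and the square gives a short exact sequence of cochain complexes. For rational $Y$, the complex $[P_\bullet,Y]=\mathrm{Hom}(\pi_*P_\bullet,\pi_*Y)$ has no cohomology in positive degrees. Hence
$$A^s_j(R)\cong\prod_pH^s[P_\bullet,\mathfrak h^\wedge_p]\qquad(s\geq2).$$

**Chromatic fracture.** Fix $p$ and put $R'=L_2R$. By [AHR, Theorem 4.11], the fibre of $gl_1R'\to L_2gl_1R'$ is 2-truncated. With hypothesis (2), it follows that
$$\mathfrak h^\wedge_p\to\Lambda:=(L_2gl_1R')^\wedge_p$$
has 3-truncated fibre.

The Bousfield–Kuhn functor [Ku] gives $L_{K(h)}gl_1R'\simeq L_{K(h)}R$ for $h=1,2$. The chromatic fracture square therefore gives a fibre sequence
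$$\Lambda\to Y_0\to Y_1,\qquad Y_0=L_{K(1)}R\times L_{K(2)}R,\quad Y_1=L_{K(1)}L_{K(2)}R.$$
We will not need to identify its second map.

For $MU$-modules, $K(h)$-localization inverts $v_h$ and completes at $I_h$. Hypothesis (1) thus gives
$$\pi_*L_{K(h)}R=(v_h^{-1}R_*)^\wedge_{I_h}.$$
These groups are even and $p$-torsion-free. So $Y_1$ is even and has $p$-adically complete homotopy. Lemma 7.1 applies to $Y_1$ and to both factors of $Y_0$.

Let $Q$ have only even cells, all of dimension at least 6. Then $[Q,\Lambda]=[Q,\mathfrak h^\wedge_p]$ and $[Q,\Sigma\Lambda]=[Q,\Sigma\mathfrak h^\wedge_p]=0$. Also $[Q,\Sigma^{-1}Y_1]=0$. So we have an exact sequence
$$0\to[Q,\mathfrak h^\wedge_p]\to[Q,Y_0]\to[Q,Y_1]\to0.\tag{$*$}$$
This applies to $Q=P_r$ for $r\geq1$, and to $Q=P_0/S^{2j}$.

Consequently, for every $r\geq0$, each $y\in[P_r,Y_1]$ lifts to $Y_0$ after subtracting a cocycle. For $r\geq1$ this is immediate from $(*)$. For $r=0$, use Lemma 7.1 to subtract a cocycle agreeing with $y$ on the bottom cell, and then apply $(*)$.

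**The diagram chase.** Let $c\in[P_s,\mathfrak h^\wedge_p]$ be a cocycle with $s\geq2$. By Lemma 7.1, its image in $[P_s,Y_0]$ is $\delta b$ for some $b$. The image of $b$ in $[P_{s-1},Y_1]$ is a cocycle of positive degree, so it equals $\delta y$ for some $y$. We may assume that $y$ lifts to $\tilde y\in[P_{s-2},Y_0]$. By $(*)$, the cochain $b-\delta\tilde y$ lies in $[P_{s-1},\mathfrak h^\wedge_p]$ and has coboundary $c$. This proves the general statement.

**The Hirzebruch genera.** Give $\mathrm{tmf}_1(N)$ the strongly even $\mathbb E_\infty^{C_2}$-structure used in [QZ1, §6.2]. Its underlying homotopy ring is the torsion-free ring of modular forms for $\Gamma_1(N)$ over $\mathbb Z[1/N]$ [Me]. Both hypotheses are trivial when $p\mid N$, so assume $p\nmid N$.

The reduction of this ring modulo $p$ embeds in the ring of mod $p$ modular forms. There $v_1$ is the Hasse invariant. It is a non-zero-divisor, because the modular stack is smooth and its ordinary locus is dense. This gives (1).

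The fibre $\Phi$ of $\mathrm{tmf}_1(N)\to\mathrm{Tmf}_1(N)$ is 1-truncated [Me], and $\mathrm{Tmf}_1(N)_{(p)}$ is $L_2$-local. Since $\Phi$ is bounded above, $L_2\Phi=\Phi_{\mathbb Q}$. The fibre of $\mathrm{tmf}_1(N)_{(p)}\to L_2\mathrm{tmf}_1(N)$ is therefore the fibre of $\Phi_{(p)}\to\Phi_{\mathbb Q}$, which is 1-truncated. This gives (2).

Now lift Senger's $\mathbb E_\infty$-refinement of the genus [Se, Theorem 1.7]. ∎

## 8. Proof of Theorem C

Form the trivial square-zero extension
$$E=H\mathbb F_3\oplus\Sigma^{37\rho}H\mathbb F_3$$
in spectra with $C_2$-action, and regard it as a Borel $\mathbb E_\infty^{C_2}$-ring. It is strongly even, because 2 is invertible and $C_2$ acts on $\pi_{2t}^eE$ by $(-1)^t$.

The $\mathbb E_\infty$-map $u:MU\to H\mathbb F_3\to E^e$ is equivariant. The set $\pi_0\mathrm{Map}_{\mathbb E_\infty}(MU,E^e)$ is a torsor under
$$[\Sigma^2ku,gl_1E^e]=H^{74}(\Sigma^2ku;\mathbb F_3).$$

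Write $\Sigma^2ku_{(3)}=\Sigma^2\ell\oplus\Sigma^4\ell$, where $\ell=BP\langle1\rangle$. Let $\iota\in H^4(\Sigma^2ku;\mathbb F_3)\cong\mathbb F_3$ be the bottom class of the second summand. It is detected on $\pi_4BU$, so conjugation fixes it. Using the Milnor primitives, of degrees $|Q_2|=17$ and $|Q_3|=53$, put
$$\theta=Q_3Q_2\iota,\qquad f=\theta\cdot u.$$
The group $C_2$ acts on $\pi_{74}^eE$ by $-1$. So the conjugate of $f$ is $(-\theta)\cdot u$.

Suppose that $f$ has an $\mathbb E_{m\rho}$-lift for some $3\le m\le\infty$. Then it has an $\mathbb E_{3\rho}$-lift, so its class in $\pi_0\mathrm{Map}_{\mathbb E_6}(MU,E^e)$ is fixed by $C_2$. The forgetful map from the $C_2$-space of $\mathbb E_\infty^{C_2}$-maps to that of $\mathbb E_{3\rho}$-maps is equivariant. Hence $\theta\cdot u$ and $(-\theta)\cdot u$ agree as $\mathbb E_6$-maps.

By [AB, §3], homotopy classes of $\mathbb E_6$-maps form a torsor under
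$$[B^6BU,B^6GL_1E^e]=H^{80}(B^6BU;\mathbb F_3).$$
So $2\theta$, and hence $\theta$, has zero image in this group. We show that this is false.

Three-locally, $\Omega^\infty\Sigma^{10}\ell$ is a factor of $B^6BU=\Omega^\infty\Sigma^8ku$. On this factor $\theta$ becomes $Q_3Q_2\iota_{10}$, where $\iota_{10}$ is the fundamental class. The fibre sequence
$$\Sigma^5H\mathbb Z_{(3)}\to\Sigma^{10}\ell\xrightarrow{v_1}\Sigma^6\ell$$
gives a map $K(\mathbb Z_{(3)},5)\to\Omega^\infty\Sigma^{10}\ell$. It pulls $\iota_{10}$ back to $\pm Q_1\iota_5$, since the first $k$-invariant of $\ell$ reduces to $\pm Q_1$.

Let $a_1,\dots,a_4$ be the standard basis of $H^1((B\mathbb Z/3)^4;\mathbb F_3)$, and put $b_i=Q_0a_i$. Map $(B\mathbb Z/3)^4$ to $K(\mathbb Z_{(3)},5)$ by the integral Bockstein of $a_1a_2a_3a_4$. The $Q_r$ are derivations with $Q_ra_i=b_i^{3^r}$ and $Q_rb_i=0$. So $\theta$ pulls back to
$$\pm Q_3Q_2Q_1Q_0(a_1a_2a_3a_4)=\pm\det\big(b_i^{3^r}\big)_{1\le i\le4,\ 0\le r\le3}.$$
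This determinant is nonzero, because its 24 monomials are distinct. The contradiction proves Theorem C. ∎
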